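\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\YY}{\mathcal Y}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\df}{\mathrm{def}}

\begin{document}

\title{A characterization of the subfields of large genus of the Hermitian function field over $\FF_{p^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every prime $p$ we characterize the subfields, Galois or not, of the Hermitian function field over $\FF_{p^2}$ whose genus exceeds an absolute constant. Each of them is isomorphic to a Galois subfield, unless $p\equiv 3\pmod 4$ and it belongs to one of two explicit families of gonality at most four.
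\end{abstract}

\noindent
AMS: 11G20, 14H05, 14H37, 14H50

\section{Introduction}

A function field of genus $g$ over $\FF_{q^2}$ has at most $q^2+1+2gq$ rational places, and it is called maximal when equality holds. The basic example is the Hermitian function field $\FF_{q^2}(x,y)$, defined by
$$y^q+y=x^{q+1}.$$
Its subfields are maximal too. Not every maximal function field is among them \cite{GK}, even when $q$ is prime \cite{BMN}, so one would like to know which ones are.

Most work on this problem concerns Galois subfields, that is, fixed fields of subgroups of the automorphism group $\mathrm{PGU}(3,q)$; see \cite{CKT,GSX,HKT}. Their genera are listed in \cite{MZ} for $q\equiv1\pmod4$, and equations for all of them are given in \cite{MW1}. There are, however, subfields which are not isomorphic to any Galois subfield (see \cite{BBTZ} and \cite[Section 1.2]{MW2}). The strongest general result about arbitrary subfields is due to Ma and Wang \cite[Theorem B]{MW2}: if the Hermitian function field is separable of degree at most $q/3$ over a subfield of genus at least two, then the extension is Galois. This accounts for the subfields of genus at least $3q/2$. For smaller genus $g$ the degree can be as large as about $q^2/(2g)$, and no classification was known.

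In this paper we solve the problem for prime $q=p$ and all genera $g\ge g_0$, where $g_0$ does not depend on $p$. We show in Theorem \ref{thm:main} that if the Hermitian function field is separable over a subfield $F$ of genus at least $g_0$, then it is Galois over $F$, with two kinds of exceptions. Either $F$ is hyperelliptic and isomorphic to a Galois subfield, or $p\equiv3\pmod4$ and $F$ is a Galois subfield of one of two explicit biquadratic function fields. Both exceptions occur, and the statement fails for general prime powers. We do not compute $g_0$, and we say nothing about smaller genera.

As in \cite[Section 7]{MW2}, we study the components of a fibre product by means of heights and of the high contact of the Hermitian curve with its tangents. To reach degrees of order $p^2$, we place these components on surfaces of small degree. For this we apply Castelnuovo's bound to Veronese embeddings, a device also used in \cite{CLM}. The outcome is an absolute bound for the gonality of a non-Galois subfield. Subfields of bounded gonality are then treated with a vector bundle argument of Lazarsfeld \cite{Laz}, a variant of the method of Stepanov and St\"ohr--Voloch \cite{SV}, and the extactic curves of \cite{Per}.

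\section{Results about the Hermitian curve and plane curves}

Throughout, $p\ge29$ is a prime, $n=p+1$, and the constant field is $k=\overline{\FF}_p$. We write $\HH=k(x,y)$ with $y^p+y=x^{n}$. The corresponding smooth plane curve $H$ is projectively equivalent to the Fermat curve of degree $n$. We have
$$2g(\HH)-2=n(n-3)\qquad\text{and}\qquad dy=x^p\,dx.$$
The tangent at $P=(x_0,y_0)$ is $Y=x_0^pX-y_0^p$, and its equation agrees with that of $H$ modulo $\mm_P^p$. A tangent has contact $p+1$ at an $\FF_{p^2}$-rational point of $H$, and contact $p$ at any other point.

For a function field $L/k$, the height of a nonzero vector $(z_i)$ is $\hgt_L(z_i)=-\sum_P\min_i v_P(z_i)$. In particular $\deg z=\hgt_L(1,z)$. Dividing by the degree of a finite extension gives a height on $\overline L$ which is invariant under conjugation over $L$. The height of a polynomial is that of its coefficient vector. By Gauss's lemma it is additive on products.

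We will use three known facts.
\begin{enumerate}
\item[(C)] A nondegenerate irreducible curve of degree $D$ and geometric genus $g$ in $\PP^r$, $r\ge2$, satisfies $2g(r-1)\le D^2$. This follows from Castelnuovo's bound, which holds in every characteristic \cite{Ra}.
\item[(W)] A linear series of degree less than $p$ is classical, so its Wronskian is nonzero \cite{SV}. Hence an irreducible plane curve of degree $2\le a<p$ is reflexive, and the order sequences $(0,j_1,j_2)$ of its branches satisfy $\sum(j_1+j_2-3)\le3a^2$.
\item[(S)] An absolutely irreducible plane curve over $\FF_p$ of degree $a$, with $i<a<p/i$, has at most $2ap/i+O_i(a^2)$ rational points. This is the St\"ohr--Voloch bound \cite{SV} for the series cut out by curves of degree $i$.
\end{enumerate}

The first lemma is due to Lazarsfeld \cite{Laz} over $\mathbb C$. We recall the proof, which works over $k$.

\begin{lemma}\label{lem:pencil}
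A function $w\in\HH$ of degree $0<\Delta<n^2/4$ is the restriction to $H$ of a quotient of two forms of degree at most $2\Delta/n$.
\end{lemma}
\begin{proof}
The pencil of $w$ defines a surjection from $\mathcal O_{\PP^2}^2$ onto a line bundle on $H$. Its kernel $\mathcal K$ is locally free with $c_1=-n$ and $c_2=\Delta$. Since $\chi(\mathcal K\otimes\mathcal K^\vee)=4+n^2-4\Delta>1$, it is not stable. So the least $e$ with $H^0(\mathcal K(e))\neq0$ is at most $n/2$. A nonzero section of $\mathcal K(e)$ has finitely many zeros, whence $c_2(\mathcal K(e))=\Delta-e(n-e)\ge0$ and $e\le 2\Delta/n$. This section gives forms $U,V$ of degree $e$ with $U=wV$ on $H$.
\end{proof}

For an irreducible plane curve $C$ of degree $a<p$ put $\df(C)=an-\#(C\cap H)$. Let $N(C)$ be the number of smooth affine points of $C$ at which $C$ is tangent to $H$.

\begin{lemma}\label{lem:tangent}
Suppose that $a\ge2$.
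\begin{enumerate}
\item[(i)] We have $\df(C)\le N(C)+O(a^2)$.
\item[(ii)] For each $i\ge1$ there is a constant $c_i$ such that $i<a\le p/c_i$ implies $N(C)\le 2ap/i+c_ia^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $a<p$, a branch of $C$ centred at $P\in H$ meets $H$ and the tangent of $H$ at $P$ with the same multiplicity. By (W), the branches with $(j_1,j_2)\neq(1,2)$ contribute $O(a^2)$ to $C\cdot H=an$. So do the other branches centred at singular points or at infinity. Each remaining point contributes $2$ or $1$, according as it is counted by $N(C)$ or not.

(ii) Here $x,y$ denote the coordinate functions on $C$, and $g$ is the genus of $k(C)$. Put $D=d/dx$, $\alpha=Dy$ and $\beta=x\alpha-y$. At a point counted by $N(C)$, the function $x-x_0$ is a local parameter and $(x^p,y^p)=(\alpha,\beta)$. We have $\deg Dz\le2\deg z+2g+2a$ for all $z$. So a function obtained from $x,y$ by $O_i(1)$ field operations and derivations has degree $O_i(g+a)$.

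Let $m_0,\dots,m_r$ be the monomials of degree at most $i$ in two variables, so that $r=i(i+3)/2$. The linear system
$$\sum_\nu G_\nu\, D^l\big(m_\nu(\alpha,\beta)\big)=0\qquad(0\le l<r)$$
has a nonzero solution $G$ whose entries are zero or, up to sign, minors of its matrix. By Leibniz's rule, $\sum_\nu (D^lG_\nu)\,m_\nu(\alpha,\beta)=0$ for $l<r$. Therefore
$$z=\sum_\nu G_\nu\, m_\nu(x,y)^p$$
vanishes to order at least $r$ at each point counted by $N(C)$. If $z\ne0$, we get $rN(C)\le iap+O_i(a^2)$, as required.

Suppose that $z=0$. The $k(C)$-span of $G,DG,\dots,D^rG$ is stable under $D$ and consists of relations among the $m_\nu(x,y)^p$. Its reduced echelon basis is killed by $D$, so the entries of this basis are $p$th powers. Taking $p$th roots, we obtain a nontrivial relation
$$\sum_\nu\lambda_\nu m_\nu(x,y)=0\qquad\text{with}\qquad p\deg\lambda_\nu=O_i(g+a).$$
As $a>i$, some $\lambda=\lambda_\nu$ is nonconstant. For large $c_i$ its degree is less than $p$, so $k(C)=k(\lambda,x+\mu y)$ for some $\mu\in k$. Riemann's inequality gives $g\le a\deg\lambda$. Hence $p=O_i(a)$, which is false for large $c_i$.
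\end{proof}

\section{Conjugates of the Hermitian function field over a subfield}

Let $F\subset\HH$ be a function field over $k$ such that $\HH/F$ is separable of degree $d$. Let $(x',y')$ be a conjugate of $(x,y)$ over $F$, and put
$$K=k(x,y,x',y'),\qquad \delta=[K:\HH]=[K:k(x',y')].$$
Denote by $\Gamma\subset\mathbb A^4$ the curve with generic point $(x,y,x',y')$, and by $X,Y,X',Y'$ the coordinates on $\mathbb A^4$. Then
\begin{equation}\label{eq:Gamma}
n\delta\le\deg\Gamma\le2n\delta\qquad\text{and}\qquad 2g(K)\ge\delta n(n-3).
\end{equation}
Let $A$ be a nonzero polynomial of least degree $s$ vanishing on $\Gamma$. It is irreducible.

\begin{lemma}\label{lem:second}
There are an integer $e_0$ with $s\le e_0\le131\delta/s$ and a polynomial $B_0$ of degree at most $e_0$ which vanishes on $\Gamma$ and is not divisible by $A$.
\end{lemma}
\begin{proof}
Let $\nu(e)$ be the dimension of the space of restrictions to $\Gamma$ of polynomials of degree at most $e$. Applying (C) to the $e$th Veronese image of $\Gamma$ and using \eqref{eq:Gamma}, we find $\nu(e)\le2+4e^2\delta n/(n-3)$. Since $n\ge30$ and $\nu(1)\le5$, it follows that $\nu(e)\le5\delta e^2$ for all $e\ge1$.

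From $\nu(s-1)=\binom{s+3}{4}$ we get $s^2\le120\delta$. Thus $e_0=\lceil120\delta/s\rceil$ lies in the stated range. Modulo $A$, the polynomials of degree at most $e_0$ form a space of dimension
$$\sum_{i=e_0-s+1}^{e_0}\binom{i+3}{3}\ge\frac{s}{e_0+1}\binom{e_0+4}{4}>\frac{se_0^3}{24}\ge5\delta e_0^2\ge\nu(e_0).\qedhere$$
\end{proof}

The next lemma is a truncated form of the classical fact that a map which sends lines to lines is projective.

\begin{lemma}\label{lem:flat}
Let $\Phi=(\Phi_1,\Phi_2)\in k[[X,Y]]^2$ have invertible Jacobian matrix. Put $D=\partial_X+T\partial_Y$, where $T$ is an indeterminate. If $D\Phi_1D^2\Phi_2=D\Phi_2D^2\Phi_1$, then $\Phi$ is congruent to a projective transformation modulo $(X,Y)^p$.
\end{lemma}
\begin{proof}
The hypothesis says that the Wronskian of $(1,\Phi_1,\Phi_2)$ vanishes. So it is preserved when $\Phi$ is followed by a projective transformation. We may thus write $\Phi=(X,Y)+(U,V)+\cdots$, with $U,V$ forms of degree $j\ge2$. The terms of degree $j-2$ in the hypothesis give
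$$V_{XX}=U_{YY}=0,\qquad U_{XX}=2V_{XY},\qquad V_{YY}=2U_{XY}.$$
If $j=2$, then $(U,V)=(\ell X,\ell Y)$ for a linear form $\ell$, and we remove this term by passing to $\Phi/(1+\ell(\Phi))$. If $j\ge3$, then $U_{XXY}=2V_{XYY}=4U_{XXY}$, and all third derivatives of $U$ and $V$ vanish. For $j<p$ this forces $U=V=0$.
\end{proof}

\begin{proposition}\label{prop:hyper}
Put $c=1.5\cdot10^7$. If $\delta>1$, then $sn\le c\delta$.
\end{proposition}
\begin{proof}
We assume $sn>c\delta$ and show that $\delta=1$. Put $e=131e_0$. Since $c>6\cdot131^3$, we have $6e<n/131$. Let $\Sigma$ be an irreducible component of the surface $A=B_0=0$ containing $\Gamma$. Its degree is at most $se_0\le131\delta$. We use two observations.
\begin{enumerate}
\item[(1)] A polynomial of degree at most $6e$ which vanishes on $\Gamma$ vanishes on $\Sigma$. Otherwise B\'ezout's theorem would give $n\delta\le 6e\cdot131\delta$.
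\item[(2)] If $\sum_i C_ix^{pi}=0$ on $\Gamma$, with polynomials $C_i$ of degree at most $6e$, then all $C_i$ vanish on $\Gamma$. Otherwise Gauss's lemma would give $p^2\delta=\hgt_K(1,x^p)\le6e\deg\Gamma\le12en\delta$. The same holds for $x'$.
\end{enumerate}

We first replace $B_0$ by a polynomial transversal to $A$. By the minimality of $s<p$, the hypersurface $A=0$ is smooth at the generic point of $\Gamma$. Let $m$ be the order of $B_0$ in its local ring at that point. No nonzero polynomial of degree less than $n$ vanishes on $H\times H$. Hence a general linear combination of the two equations of $H\times H$ vanishes on no component of $A=B_0=0$. B\'ezout's inequality now gives $m\deg\Gamma\le se_0n$, so $m\le131$.

The vector fields $A_i\partial_j-A_j\partial_i$, where the $A_i$ are the partial derivatives of $A$, generate the derivations of this local ring. As $m<p$, one of them lowers the order of $B_0$ by exactly one. After $m-1$ such steps we obtain a polynomial $B$ of degree at most $e$ which vanishes on $\Gamma$, with $dA$ and $dB$ independent at the generic point of $\Gamma$. By (1), $\Sigma$ coincides near that point with the smooth surface $A=B=0$.

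Next, $J=A_{X'}B_{Y'}-A_{Y'}B_{X'}$ is nonzero on $\Gamma$. If not, a nontrivial combination of $dA$ and $dB$, with coefficients of degree at most $e$, would have the form $C_0\,dX+C_1\,dY$ along $\Gamma$. Then $C_0+C_1x^p=0$ on $\Gamma$, and (2) contradicts the independence of $dA$ and $dB$. By symmetry $A_XB_Y-A_YB_X$ is nonzero on $\Gamma$ too. So at a general point of $\Gamma$, the surface $\Sigma$ is the graph of a formal map $\Phi$ with invertible Jacobian matrix.

Cramer's rule gives a vector field
$$\Theta=J(\partial_X+T\partial_Y)+P\,\partial_{X'}+Q\,\partial_{Y'}\qquad\text{with}\qquad\Theta A=\Theta B=0,$$
where $P,Q$ are linear in $T$ with coefficients of degree at most $2e$. Then $W=P\,\Theta Q-Q\,\Theta P$ is a polynomial in $T$ with coefficients of degree at most $6e$. For $T=x^p$, the field $\Theta$ induces the derivation $J\,d/dx$ of $K$, and $Q=x'^pP$ on $\Gamma$. Since $x^p$ and $x'^p$ have derivative zero, $W$ vanishes on $\Gamma$ for $T=x^p$. By (2) and (1), all coefficients of $W$ vanish on $\Sigma$. On $\Sigma$ we have
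$$W=J^3\,(D\Phi_1D^2\Phi_2-D\Phi_2D^2\Phi_1).$$
By Lemma \ref{lem:flat}, $\Phi$ agrees to order $p$ with a projective transformation $(\ell_1/\ell_0,\ell_2/\ell_0)$.

The polynomial $\ell_0^eA(X,Y,\ell_1/\ell_0,\ell_2/\ell_0)$ has degree at most $2e<p$ and vanishes to order $p$ at a point. It is therefore zero, and likewise for $B$. Hence $\Phi=(\ell_1/\ell_0,\ell_2/\ell_0)$, so $x',y'\in\HH$.
\end{proof}

\begin{theorem}\label{thm:gonality}
Suppose that $\HH/F$ is separable but not Galois, and that $g(F)>4c^2$. Then $F$ has gonality at most $4c$. In particular, a separable extension $\HH/F$ is Galois whenever $F$ has gonality at least $10^{15}$.
\end{theorem}
\begin{proof}
The Hurwitz formula gives $8c^2d\le n^2$. Let $Z\subset\overline F^2$ be the set of the $d$ conjugates of $(x,y)$, and choose $(x',y')\in Z$ with $\delta>1$. By Proposition \ref{prop:hyper} we have $s\le c\delta/n<n$. So $A(x,y,X',Y')$ is a nonzero polynomial in $X',Y'$. It has degree at most $s$ and height $\hgt_F$ at most $sn/d$, and it vanishes at $\delta$ or more points of $Z$. Degrees and heights are additive. Hence one of its irreducible factors $P$ over $\overline F$ satisfies
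\begin{equation}\label{eq:rich}
na+d\,\hgt_F(P)\le2cz,
\end{equation}
where $a=\deg P$ and $z$ is the number of zeros of $P$ in $Z$. In particular
$$a^2\le4c^2z^2/n^2\le z^2/(2d)<z.$$
Make $P$ monic for a fixed monomial order. By B\'ezout's theorem $P$ is determined by its zeros in $Z$, so its coefficients are separable over $F$.

Put $j=\lceil2d/z\rceil$. If $P$ had $j$ distinct conjugates over $F$, we would get
$$d\ge jz-\binom j2a^2>\frac{jz}{2}\ge d.$$
So $P$ has fewer than $2d/z$ conjugates. By \eqref{eq:rich}, their product $\Pi\in F[X',Y']$ has height at most $4c$ and degree at most $4cd/n<n$. Since $\Pi(x,y)=0$, some coefficient of $\Pi$ is nonconstant. This is a function of degree at most $4c$ in $F$. The last assertion follows because the gonality is at most $g(F)+1$.
\end{proof}

\section{Subfields of bounded gonality}

Put $\gamma=4c$. In this section and the next we consider a sequence of pairs $(p,F)$ such that $\HH/F$ is separable but not Galois and $g(F)\to\infty$. Then also $p\to\infty$. All statements refer to sufficiently late terms of the sequence, and \emph{bounded} means bounded by an absolute constant.

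By Theorem \ref{thm:gonality} there is $w\in F$ with $[F:k(w)]\le\gamma$. The Hurwitz formula gives $[\HH:k(w)]=o(n^2)$. By Lemma \ref{lem:pencil}, $w$ is the restriction of a rational function of degree $o(n)$ on $\PP^2$. By the theorems of L\"uroth and Bertini, this function can be written as $R(\phi)$, where $\phi=\phi_0/\phi_1$ and the general member of the pencil $C_\tau:\phi_0=\tau\phi_1$ is reduced and irreducible. Put
$$e=\deg\phi_0,\qquad t=\phi|_H,\qquad F'=F(t).$$
Then
\begin{equation}\label{eq:setup}
w=R(t),\qquad e\deg R=o(n),\qquad 2\le[F':k(t)]\le\gamma.
\end{equation}
The extension $F'/k(t)$ is tame and $g(F')\to\infty$, so the number of its branch points tends to infinity. Above a branch point $\tau$ there are at most $(1-1/\gamma)en$ places of $\HH$. The pencil has at most $e^2$ base points, so
\begin{equation}\label{eq:defect}
en-\#(C_\tau\cap H)\ge en/\gamma-e^2.
\end{equation}

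\begin{lemma}\label{lem:bounded}
We have $e\le4\gamma$, and all but boundedly many $C_\tau$ are reduced and irreducible.
\end{lemma}
\begin{proof}
We disregard the member containing the line at infinity, if there is one. The vector field $\partial=\phi_1^2(\phi_Y\partial_X-\phi_X\partial_Y)$ is nonzero and polynomial of degree at most $2e$. It preserves the ideal of every component of every $C_\tau$. A component of multiplicity $m$ divides $\partial$ to the power $m-1$.

Fix a bounded $i<e$, and let $m_0,\dots,m_r$ be the monomials of degree at most $i$. The extactic polynomial $\det(\partial^lm_\nu)_{0\le l,\nu\le r}$ has degree $O(e)$. By (W) it is nonzero on the general member. It vanishes on each component of degree at most $i$, since the $m_\nu$ are linearly dependent there.

Write $C_\tau=\sum\mu_\nu C_\nu$ with distinct irreducible $C_\nu$ of degree $a_\nu$, and put
$$\sigma_i(\tau)=\sum_\nu(\mu_\nu-1)a_\nu+\sum_{a_\nu\le i}a_\nu.$$
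We have just shown that $\sum_\tau\sigma_i(\tau)=O(e)$. On the other hand, Lemma \ref{lem:tangent} gives
$$en-\#(C_\tau\cap H)\le n\sum_\nu(\mu_\nu-1)a_\nu+\sum_\nu\df(C_\nu)+e^2\le n\sigma_i(\tau)+\frac{2en}{i}+O(e^2).$$
If $e>4\gamma$, take $i=4\gamma$. By \eqref{eq:defect} we get $\sigma_i(\tau)\ge e/(3\gamma)$ at each branch point, which bounds the number of branch points. This contradiction shows that $e\le4\gamma$. The second assertion follows on taking $i=e-1$.
\end{proof}

\begin{proposition}\label{prop:list}
After replacing $t$ by another generator of $k(t)$, one of the following holds.
\begin{enumerate}
\item[(a)] $\HH=k(t,x)$ with $x^n=1-t^n$.
\item[(b)] $\HH=k(x,y)$ with $x^n+y^n=1$, and $t=x^ay^b$ for bounded coprime integers $1\le a<b$.
\item[(c)] $\HH=k(t,z)$ with
\begin{equation}\label{eq:dihedral}
z^{2h}+(t/z)^{2h}=t^{h+n/2},\qquad h=(p\pm1)/2.
\end{equation}
\item[(d)] $\HH=k(t,x)$ with $(x^p+x)^2=t^p+t$.
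\end{enumerate}
\end{proposition}
\begin{proof}
Let first $e=1$, so that $t$ is the projection from a point $O$. If $O\in H$, then $[\HH:k(t)]=p$ is prime, contrary to \eqref{eq:setup}. Suppose that $O\notin H$ is not $\FF_{p^2}$-rational. The tangents through $O$ touch $H$ at its points on a nonrational line, and one of these points is not rational. There $t$ has ramification index $p$. So $[\HH:F']\ge p$, again contrary to \eqref{eq:setup}. Thus $O$ is a rational point outside $H$, which is case (a).

Now let $e\ge2$. A bar denotes raising coordinates or coefficients to the $p$th power. We use the Fermat model $\bar u\cdot u=0$ of $H$, in which the tangent at $u$ has coordinates $\bar u$. By \eqref{eq:defect} and Lemmas \ref{lem:tangent}(i) and \ref{lem:bounded}, unboundedly many irreducible members $C$ are tangent to $H$ at unboundedly many points. By B\'ezout's theorem, the dual curve of such a $C$ is $\overline C$.

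Let $\Psi(u)$ be the tangent at $u$ to the member through $u$, written as a triple of coprime forms. By reflexivity, $\overline\Psi\circ\Psi$ is the identity on each of the above curves $C$. It has bounded degree, so it is the identity on $\PP^2$. Since $u\cdot\Psi(u)=0$, we can write $\Psi(u)=u\times M(u)$. The fibre of $\Psi$ over a general $v$ is the scheme $v\cdot u=v\cdot M(u)=0$, which has length $\deg M$. As $\Psi$ is birational, $M$ is linear, and we regard it as a matrix.

The inverse of $\Psi$ is $v\mapsto v\times M^Tv$, and it is also $v\mapsto v\times\overline Mv$. Hence the span of $I$ and $M$ is stable under the $p$-linear bijection $M\mapsto\overline M^T$. It therefore has a basis of fixed elements, and we may assume $\overline M^T=M$. Then $M$ has entries in $\FF_{p^2}$ and characteristic polynomial in $\FF_p[T]$.

The equation $f$ of an irreducible member is an eigenvector of the vector field $Mu$, hence also of its semisimple part. If $M$ had exactly two distinct eigenvalues, then $f$ would be a product of linear forms, because $e<p$. If $M$ were a scalar plus a matrix of rank one, then $\Psi$ would have a common factor. Two cases remain.

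Suppose that $M$ has distinct eigenvalues $b_0,b_1,b_2$, and use coordinates in an eigenbasis. Comparing two monomials of $f$ gives a bounded primitive integer vector $(a_i)$ with $\sum a_i=0$ and $\sum a_ib_i=0$. No $a_i$ is zero. The function $\prod u_i^{a_i}$ has bounded degree and differential zero on the general member, so it is constant there. We may thus take $\phi=\prod u_i^{a_i}$.

Write $b_i^p=b_{\pi(i)}$. Since $\overline M^T=M$, the equation of $H$ becomes $\sum u_i^pu_{\pi(i)}=0$ after rescaling. The permutation $\pi$ preserves the line spanned by $(a_i)$ modulo $p$. By boundedness it preserves this line over $\mathbb Q$, and so it fixes $(a_i)$. There are three possibilities.
\begin{itemize}
\item The $a_i$ are distinct and $\pi=1$. This is case (b).
\item The $a_i$ are $\pm(1,1,-2)$ and $\pi=1$. With $x^n+y^n=1$, the functions $t=1/(xy)$ and $z=1/y$ satisfy \eqref{eq:dihedral} for $h=(p+1)/2$.
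\item The $a_i$ are $\pm(1,1,-2)$ and $\pi$ exchanges the equal entries. With $y^p+y=x^n$, the functions $t=x^2/y$ and $z=x$ satisfy \eqref{eq:dihedral} for $h=(p-1)/2$.
\end{itemize}

Finally, suppose that $M$ has a single Jordan block. We may assume that $M$ is nilpotent. Choose a cyclic vector $v$ over $\FF_{p^2}$. Adding multiples of $Mv$ and $M^2v$, we arrange that $\bar v\cdot v=\bar v\cdot Mv=0$. In the basis $v,Mv,-M^2v$, the curve $H$ is $y^p+y=x^n$ and the vector field is $\partial_x-x\partial_y$. As before we may take $t=x^2+2y$, which gives (d).
\end{proof}

\section{Characterization of the subfields}

We first describe the extension $\HH/k(t)$ in cases (a), (b) and (c). In case (c) we assume for the moment that $[F':k(t)]>2$. Each time we define a set $\BB$ and a field $k(t)\subset E\subset F'$, and we write $\tilde E$ for the Galois closure of $E/k(t)$.

\medskip\noindent
\emph{Case (a).} The extension is cyclic. It is totally ramified over $\BB=\{t^n=1\}$ and unramified elsewhere. Put $E=F'$.

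\medskip\noindent
\emph{Case (b).} Put $\xi=x^n$, $N=a+b\ge3$ and $E=k(t,\xi)$. Then $t^n=\xi^a(1-\xi)^b$, $[E:k(t)]=N$ and $[\HH:E]=n$. The polynomial $\xi^a(1-\xi)^b$ has a single nonzero critical value $\kappa$, attained at one simple critical point. Put $\BB=\{t^n=\kappa\}$.

The conjugates of $(x,y)$ over $k(t)$ have the form $(\omega^bx,\omega^{-a}y)$. If $\lambda=\omega^n\ne1$, then
$$x^n=\frac{\lambda^a-1}{\lambda^N-1},\qquad y^n=\frac{\lambda^a(\lambda^b-1)}{\lambda^N-1}.$$
The valuations of $\lambda,x^n,y^n$ at $0$, at a primitive $N$th root of unity and at a primitive $b$th root of unity form a unimodular matrix. So $[\HH(\omega):k(\lambda)]=n^3$ by Kummer theory, and $[\HH(\omega):\HH]=n(N-1)$. Thus all $n(N-1)$ conjugates with $\lambda\neq1$ are conjugate over $\HH$.

It follows that $\HH$ has degree greater than $nN/2$ over any intermediate field not containing $\xi$. Hence every intermediate field other than $k(t)$ contains $E$, and in particular $E\subset F'$. It also follows that the group of $\tilde E/k(t)$ is doubly transitive. It contains a transposition, so it is $S_N$. In particular $\mathrm{Aut}(E/k(t))$ is trivial.

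\medskip\noindent
\emph{Case (c).} The extension is dihedral, with rotations $z\mapsto\eta z$ and reflections $z\mapsto\eta t/z$, where $\eta^{2h}=1$. Put $\BB=\{t^n=4\}$ and $E=F'$. The inertia groups over any point with $t^{n/2}=\pm2$ are the groups generated by one reflection with $\eta^h=\pm1$. We have $\tilde E=k(t,z^{2h/m})$ for some bounded $m\ge2$, with dihedral group of order $2m$.

The extension $\HH/k(t^n)$ is Galois as well. Its group is generated by $z\mapsto t/z$ and by the abelian subgroup of index two
\begin{equation}\label{eq:diagonal}
\{(t,z)\mapsto(\zeta t,\eta z)\ :\ \zeta^n=1,\ \eta^{2h}=\zeta^{h+n/2}\}.
\end{equation}
The fixed field of this subgroup is $k\big(t^n,\sqrt{t^n(t^n-4)}\big)$.

\medskip
In all three cases these descriptions give the following.
\begin{itemize}
\item The set $\BB$ is the image of $\PP^1(\FF_p)$ under a M\"obius transformation.
\item The branch points of $\HH/k(t)$ lie in $\BB\cup\{0,\infty\}$, and every point of $\BB$ is a branch point of $E/k(t)$.
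\item Every subextension of $\tilde E/k(t)$ other than $k(t)$ has at least $n/2$ branch points.
\item The maps $t\mapsto\zeta t$ with $\zeta^n=1$ extend to automorphisms of $\tilde E$.
\end{itemize}

\begin{lemma}\label{lem:normal}
In these three cases, let $\iota:\HH\to\overline F$ be an embedding over $F$.
\begin{enumerate}
\item[(i)] The map $\iota$ preserves $k(t)$, $F'$, $E$ and $\BB$. In particular $F'/F$ is Galois.
\item[(ii)] In cases (b) and (c), either $\iota(t)=\zeta t$ with $\zeta^n=1$, or $\iota(t)=\rho/t$ with $\rho\in k^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $t'=\iota(t)$ and $L=k(t,t')$. Since $R(t)=R(t')$, we have
$$j=[L:k(t)]=[L:k(t')]=o(n)\qquad\text{and}\qquad g(L)\le j^2.$$
Let $\nu$ be the number of branch points of $FL/L$. We have $[FL:F']\ge j/\gamma$ and $2g(F')-2\ge n-2\gamma$. The Hurwitz formula gives
$$\frac{j}{\gamma}(n-2\gamma)\le2g(FL)-2\le\gamma(2j^2+\nu),$$
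so $\nu\ge jn/(2\gamma^2)$.

Since $FL=F'L=\iota(F')L$, both $t$ and $t'$ take values in $\BB\cup\{0,\infty\}$ at these $\nu$ places. Apply to $t$ and $t'$ a M\"obius transformation taking $\BB$ to $\PP^1(\FF_p)$. This gives a plane model of $L$, of degree between $j$ and $2j$, with at least $\nu-O(j^2)$ points over $\FF_p$. By B\'ezout's theorem it is defined over $\FF_p$. Now (S) with $i=24\gamma^2$ shows that $j$ is bounded. The Hasse--Weil bound then gives $\nu\le p+O(\sqrt p)$.

As $j$ is bounded, $L/k(t)$ has boundedly many branch points. So $L\cap\tilde E=k(t)$, and $\tilde EL/L$ has the same Galois group as $\tilde E/k(t)$. Hence every place of $L$ which lies over $\BB$ and is unramified over $k(t)$ is a branch point of $EL/L$. This gives $\nu\ge jn-O(1)$, and therefore $j=1$.

Thus $k(t')=k(t)$ and $\iota(F')=F(t')=F'$. In case (b), $E$ is the smallest intermediate field other than $k(t)$, so it is preserved too. Finally $\iota$ permutes the branch points of $F'/k(t)$. Two distinct M\"obius images of $\PP^1(\FF_p)$ share at most two points, so $\iota$ preserves $\BB$.

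(ii) Let $\Lambda$ be the group of M\"obius transformations which extend to $\tilde E$. It contains $\iota|_{k(t)}$. As above it lies in the stabilizer $\mathrm{PGL}(2,p)$ of $\BB$, and it contains the cyclic group $\{t\mapsto\zeta t\}$ of order $p+1$. By Dickson's classification \cite[Theorem A.8]{HKT}, either $\Lambda$ normalizes this cyclic group, which is the claim, or $\Lambda$ has an element of order $p$.

In the second case the branch locus of $\tilde E/k(t)$ is exactly $\BB$, since the orbits of $0$ and $\infty$ under this element have length $p$. The group $G$ of $\tilde E/k(t)$ has bounded order. So the element lifts to an automorphism $\sigma$ of $\tilde E$ of order $p$ which centralizes $G$. Then $\tilde E^\sigma/k(t)^\sigma$ is a tame $G$-extension of a rational function field with two branch points. Hence $G$ is cyclic, which is false in cases (b) and (c).
\end{proof}

Putting these results together, we arrive at the characterization. For generators $t,z$ of $\HH$ satisfying \eqref{eq:dihedral}, let
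$$\YY_h=k(t,z^h)=k\Big(t,\ \sqrt{t^h(t^{n/2}+2)},\ \sqrt{t^h(t^{n/2}-2)}\Big).$$
The two square roots are $z^h\pm(t/z)^h$, and $\HH/\YY_h$ is cyclic of degree $h$.

\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ with the following property. Let $p$ be a prime, and let $F\subset\HH$ be a subfield of genus at least $g_0$ such that $\HH/F$ is separable. Then one of the following holds.
\begin{enumerate}
\item[(i)] The extension $\HH/F$ is Galois.
\item[(ii)] The field $F$ is hyperelliptic and isomorphic to a Galois subfield of $\HH$.
\item[(iii)] We have $p\equiv3\pmod4$, and $F$ is a Galois subfield of $\YY_h$ for some $h=(p\pm1)/2$ and some generators $t,z$ of $\HH$ satisfying \eqref{eq:dihedral}.
\end{enumerate}
\end{theorem}
\begin{proof}
Otherwise there is a sequence of counterexamples with $g(F)\to\infty$, and Proposition \ref{prop:list} applies to it. Let $\iota:\HH\to\overline F$ be any embedding over $F$. If $\iota(\HH)=\HH$ for all such $\iota$, then (i) holds.

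\emph{Case (a).} Since $\iota$ preserves $\BB$, it multiplies $1-t^n$ by an $n$th power in $k(t)$. Hence $\iota(\HH)=\HH$.

\emph{Case (b).} An automorphism of $E$ preserving $k(t)$ is determined by its restriction to $k(t)$. So by Lemma \ref{lem:normal}, $\iota|_E$ normalizes the group of $E/k(\xi)$, and thus preserves $k(\xi)$. In $k(\xi)$ the function $t^n$ has two zeros and one pole, so $\iota(t)=\rho/t$ is impossible. Therefore $\iota(t)=\zeta t$ and $\iota(\xi)=\xi$. As $\HH/k(\xi)$ is Galois, $\iota(\HH)=\HH$.

\emph{Case (c) with $[F':k(t)]>2$.} If $\iota(t)=\zeta t$, then $\iota(\HH)=\HH$, because $\HH/k(t^n)$ is Galois. Suppose that some $\iota$ has $\iota(t)=\rho/t$. It preserves $\tilde E$, $k(t)$ and $k(t^n)$.

If $m\ge3$, the rotations form a characteristic subgroup of the group of $\tilde E/k(t)$. Their centralizer in the group of $\tilde E/k(t^n)$ is the image of \eqref{eq:diagonal}. So $\iota$ preserves $k\big(t^n,\sqrt{t^n(t^n-4)}\big)$. This is impossible, since that field is ramified over $t^n=0$ but not over $t^n=\infty$.

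Hence $m=2$ and $F'=\YY_h$. This field is ramified over $t=0$ exactly when $h$ is odd, and over $t=\infty$ exactly when $h+n/2$ is odd. As $\iota$ exchanges these two points, $n/2$ is even. Since $F'/F$ is Galois, (iii) holds.

\emph{Remaining cases.} In case (d) the extension $\HH/k(t)$ is dihedral of degree $2p$, so $[F':k(t)]=2$ by \eqref{eq:setup}. We are thus left with $F'=k(t,v)$, where $v^2$ is one of
$$t^p+t,\qquad t^n-4,\qquad t^h(t^{n/2}\pm2).$$
So $F$ is hyperelliptic. Write $\HH=k(t_1,x)$ with $x^n=1-t_1^n$. In the first two cases send $t$ to a suitable M\"obius transform of $t_1$, and in the third to a suitable multiple of $t_1^2$. This extends to an embedding of $F'$ into $k(t_1,x^{n/2})$. The image of $F$ satisfies \eqref{eq:setup} with $t_1$ in place of $t$, and it falls under case (a). The argument for that case used only \eqref{eq:setup}. So the image is a Galois subfield, and (ii) holds.
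\end{proof}

\begin{corollary}
Let $F$ be a maximal function field over $\FF_{p^2}$ of genus at least $g_0$. Suppose that $p\equiv1\pmod4$, or that $kF$ has gonality at least $5$. Then $F$ embeds in the Hermitian function field over $\FF_{p^2}$ if and only if it is isomorphic to a Galois subfield. In particular, for $p\equiv1\pmod 4$ the genera $g\ge g_0$ of arbitrary subfields are those listed in \cite{MZ}.
\end{corollary}
\begin{proof}
Since $\HH^p\cong\HH$, we may assume that the embedding is separable. Subfields of $\YY_h$ have gonality at most $4$, so Theorem \ref{thm:main} gives an isomorphism with a Galois subfield over $k$. Isomorphisms between maximal curves of genus at least two are defined over $\FF_{p^2}$ by \cite[Lemma 2.2]{MW2}.
\end{proof}

\begin{remark}
Both (ii) and (iii) occur with $\HH/F$ not Galois, and with genus proportional to $p$.

In case (d), $\HH$ is ramified over the hyperelliptic field $k(t,x^p+x)$ at a single place, which is a Weierstrass place. An involution of the $t$-line which permutes the $p+1$ branch points without fixing any lifts to an involution of this field. It cannot extend to $\HH$, and its fixed field has genus $p/4+O(1)$.

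For $p\equiv3\pmod4$ and $h=n/2$, choose $\rho$ with $\rho^{n/2}=-4$. Then $t\mapsto\rho/t$ lifts to an involution of $\YY_h$. It does not extend to $\HH$, where $t$ has double zeros and simple poles. Its fixed field $F$ has genus $(p-3)/2$, and $[\HH:F]=p+1$. The extension $F/k(t+\rho/t)$ has degree $4$, and its only proper intermediate field is not rational. By the Castelnuovo--Severi inequality $F$ has gonality exactly $4$.
\end{remark}

\begin{remark}
Theorems \ref{thm:gonality} and \ref{thm:main} do not extend to all prime powers. Let $q=r^3$ with $r>2$, and put $m=r^2-r+1$. The field $k(x,y)$ with $x^{q+1}+y^{q+1}=1$ contains the Hermitian function field $k(x^m,y^m)$ of degree $r+1$, and has $3(r+1)$ branch points over it. Some involution of $k(x^m,y^m)$ does not preserve these points. Its fixed field has gonality at least $r/2$, and $k(x,y)$ is not Galois over it.
\end{remark}

\end{document}
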